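\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Path integral duality in dynamical spacetimes: a finite stress tensor, its back reaction and the stability of flat spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path integral duality multiplies the weight of a path of proper time $s$ by $\exp(-L^2/s)$, where $L$ is of the order of the Planck length. Srinivasan, Sriramkumar and Padmanabhan found that this factor makes the gravitational effective Lagrangian and the trace anomaly finite. They worked on a fixed background and integrated an asymptotic series term by term. We remove both restrictions for a free scalar field in four dimensions. (1)~We construct the modified two-point function in every globally hyperbolic spacetime. It is singular only at timelike geodesic separation $2L$, and it gives a smooth, conserved stress tensor with an exact trace formula. (2)~We prove local existence and uniqueness for the Einstein equations with this source, for non-degenerate data on a compact surface with no symmetry. The reason is that the singular correlations of the quantum state act on the geometry only after a delay. (3)~For a massive field and $L^2\ge G/2\pi$, we show that flat spacetime has no growing modes if and only if the curvature coupling is $\xi=1/4$. At this coupling the runaway solutions of semiclassical gravity are absent at all frequencies.
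\end{abstract}

\maketitle

\section{Path integral duality and the dynamics of spacetime}

Quantum gravity is widely expected to soften field theory at the Planck length $L_P=G^{1/2}$. (We set $\hbar=c=1$.) A model of this softening should make the stress tensor of a quantum field finite. It should also allow that stress tensor to serve as the source of a spacetime which evolves sensibly.

Padmanabhan's principle of path integral duality~\cite{pad} is a covariant model of this kind. We use the signature $(-,+,+,+)$ and write
\begin{equation}
P=-\Box+m^2+\xi R,\qquad \kappa=8\pi G,\qquad \ell=2L .
\end{equation}
In Euclidean space the principle replaces the propagator and the one-loop action by
\begin{equation}
G_L=\int_0^\infty ds\,e^{-L^2/s}\,e^{-sP},\qquad
\Gamma_L=-\frac12\int_0^\infty\frac{ds}{s}\,e^{-L^2/s}\,{\rm Tr}\,e^{-sP}.
\label{pid}
\end{equation}

Srinivasan, Sriramkumar and Padmanabhan~\cite{ssp} applied this prescription to a range of standard effects and obtained finite answers. Their curved spacetime results come from the Schwinger--DeWitt series, which is only asymptotic and does not distinguish between quantum states. Later calculations treated particular backgrounds: exponential inflation~\cite{infl}, the BTZ black hole~\cite{btz} and spacetimes of constant curvature~\cite{const}. Field actions for the modified propagator in flat Euclidean space have been proposed recently~\cite{isidro}. As far as we know, the prescription has not been constructed in a general Lorentzian spacetime, and the initial value and stability problems for its back reaction have not been solved.

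Our starting point is the identity
\begin{equation}
e^{-L^2/s}=\int_{|y|>\ell}d^2y\;\frac{e^{-y^2/4s}}{4\pi s}.
\label{disc}
\end{equation}
It says that $G_L$ is the ordinary propagator of $P-\Delta_y$ on $M\times\mathbb R^2$, integrated over all transverse separations larger than $\ell$. The use of two auxiliary dimensions is due to Padmanabhan~\cite{pad2}, who related $\partial G_L/\partial m^2$ to the propagator at $|y|=\ell$; see also Refs.~\cite{cfi,isidro}. What we add is a use of the causal structure of the larger spacetime. The points $(x,0)$ and $(x,y)$ are spacelike separated, so the integral is finite. Their pasts meet only after a proper time of at least $L$, and this allows us to solve the back reaction problem.

Section~\ref{sec:stress} constructs the stress tensor, Sec.~\ref{sec:ivp} solves the initial value problem, and Sec.~\ref{sec:flat} treats flat spacetime. Each section recalls the conventional result, derives the modified one, and ends with a precise statement of it. Section~\ref{sec:disc} describes the limits of the analysis.

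\section{Corrections to the stress tensor}\label{sec:stress}

In this section $(M,g)$ is any smooth, globally hyperbolic, four-dimensional spacetime. Square brackets around a two-point quantity denote its coincidence limit.

\subsection{Conventional result}

The two-point function of a state is a positive bisolution of the field equation whose antisymmetric part is the canonical commutator. Physical states are required to be Hadamard. We need the following facts, which also hold in six dimensions~\cite{rad,fnw,df}.
\begin{enumerate}
\item[(H1)] The wave front set of a Hadamard two-point function consists of the elements $(X,K;X',-K')$ for which $K$ and $K'$ are the future directed momenta of a single null geodesic at $X$ and $X'$.
\item[(H2)] A state that is Hadamard near a Cauchy surface is Hadamard everywhere.
\item[(H3)] A globally hyperbolic metric can be deformed, to the past of a neighbourhood of a Cauchy surface, into a complete ultrastatic one. The ground state of $-\Box+1$ for an ultrastatic metric of this kind is Hadamard.
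\item[(H4)] Near coincidence the singular part is given by the Hadamard series. Its coefficients are, up to normalization, the Schwinger--DeWitt coefficients $b_n$ of the wave operator. In terms of the massless coefficients $a_n$, one has $b_0=1$, $b_1=a_1-m^2$ and $b_2=a_2-m^2a_1+m^4/2$ at coincidence.
\end{enumerate}
The conventional stress tensor is obtained by subtracting the singular part. For $m=0$ and $\xi=1/6$ its trace is $a_2/16\pi^2$.

\subsection{Results with the modified weightage factor}

\subsubsection{The two-point function}

Give $M\times\mathbb R^2$ the metric $g+dy^2$ and the wave operator $P-\Delta_y$. We call a Hadamard state of this operator \emph{admissible} if it has two properties. First, it is invariant under the Euclidean motions of $\mathbb R^2$, so its two-point function is a distribution $u(x,x';y)$ that is radial in the separation $y$. Second, $u$ and all its derivatives decrease faster than any power of $|y|$, locally uniformly in $x$ and $x'$.

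Admissible states always exist. Deform $M$ as in (H3), and deform the potential $m^2+\xi R$ to $1$ at the same time. In the ultrastatic region let $A=1-\Delta$, where $\Delta$ is the spatial Laplacian. For $|y|>|t-t'|$ the ground state is the kernel of
\begin{equation}
u=\frac{e^{-\rho\sqrt A}}{4\pi\rho},\qquad \rho^2=y^2-(t-t')^2 .
\label{ground}
\end{equation}
Since $A\ge1$, the norm of $A^nu$ decreases exponentially in $\rho$ for every $n$. By elliptic regularity the ground state is admissible. Now propagate it into $M$. It stays Hadamard by (H2), and it keeps its symmetry. It also keeps its decay, because the speed of propagation is finite and the local energy estimates are uniform in $y$.

Following Eq.~(\ref{disc}), we define the modified two-point function by
\begin{equation}
W_L(x,x')=\int_{|y|>\ell}d^2y\;u(x,x';y).
\label{WL}
\end{equation}
As a check, Eq.~(\ref{ground}) gives $W_L=\frac12A^{-1/2}\exp\{-A^{1/2}[\ell^2-(t-t')^2]^{1/2}\}$ for $|t-t'|<\ell$. This is the continuation of $G_L$ to real time. The choice of $u$ supplies the boundary conditions that any Lorentzian proper time kernel needs.

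To see that Eq.~(\ref{WL}) is meaningful, write an element of the wave front set of $u$ as $(x,p;x',-p';y,k)$. By (H1), $(p,k)$ is a non-zero null covector, so $p\ne0$. Moreover, $k=0$ forces $y=0$. The characteristic function of $|y|>\ell$ is singular only at $|y|=\ell$, with $p=p'=0$. Its product with $u$ is therefore defined~\cite{hor}.

Integration over $y$ retains only those singularities of the product whose total transverse momentum vanishes. These can occur only at $|y|=\ell$. A null geodesic of $M\times\mathbb R^2$ with transverse displacement $\ell$ projects to a timelike geodesic of $M$ of length $\ell$. So $W_L$ is smooth unless $x$ and $x'$ are joined by such a geodesic.

The same argument shows that $W=\int d^2y\,u$ is an ordinary Hadamard two-point function on $M$. It also shows that $u$ is smooth in $y$ after smearing in $x$ and $x'$. Hence $W_L=W+O(L^2)$ as a distribution.

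The Lorentzian distance is continuous, so the pairs whose distance in either order is less than $\ell$ form a neighbourhood of the diagonal. On this neighbourhood the points in Eq.~(\ref{WL}) are causally unrelated and the commutator vanishes. Therefore $W_L$ is real and symmetric there. So is
\begin{equation}
P_xW_L=\int_{|y|>\ell}d^2y\,\Delta_yu=-2\pi\ell\,\partial_ru\big|_{r=\ell},\qquad r=|y| .
\label{PW}
\end{equation}

\subsubsection{Conservation and the trace}

Put $w=[W_L]$ and $Q=[P_xW_L]$. Under a change of metric, Eq.~(\ref{pid}) gives $\delta\Gamma_L=\frac12{\rm Tr}(\delta P\,G_L)$, where $\delta P=g^{-1/2}\delta(g^{1/2}P)+\frac12g_{\mu\nu}\delta g^{\mu\nu}P$. The first term produces the usual point-split expression, and the second adds $\frac12g_{\mu\nu}Q$. The stress tensor of the prescription is thus
\begin{equation}
T_{\mu\nu}=[\nabla_\mu\nabla_{\nu'}W_L]
-\tfrac12g_{\mu\nu}\big([\nabla_\alpha\nabla^{\alpha'}W_L]+m^2w-Q\big)
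+\xi\big(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)w .
\label{T}
\end{equation}
It is smooth, and nothing has been subtracted. (A term of the same type as $Q$ occurs in Moretti's form of the conventional tensor~\cite{mor}.)

Using $\Box w=2[\Box_xW_L]+2[\nabla_\alpha\nabla^{\alpha'}W_L]$, we can rewrite Eq.~(\ref{T}) as
\begin{equation}
T_{\mu\nu}=[\nabla_\mu\nabla_{\nu'}W_L]-\tfrac14g_{\mu\nu}\Box w
+\xi\big(R_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)w .
\label{T2}
\end{equation}
By Synge's rule, the divergence of the first two terms is $\frac12[(\nabla_{\nu'}-\nabla_\nu)\Box_xW_L]$. Now $\Box_xW_L=(m^2+\xi R(x))W_L-P_xW_L$, and both $W_L$ and $P_xW_L$ are symmetric. This divergence therefore equals $-\frac12\xi w\nabla_\nu R$. By the Bianchi identity the remaining term has divergence $+\frac12\xi w\nabla_\nu R$. Hence $\nabla^\mu T_{\mu\nu}=0$.

The trace of Eq.~(\ref{T2}) is
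\begin{equation}
T^\mu{}_\mu=Q-m^2w+3\big(\xi-\tfrac16\big)\Box w,\qquad
Q=-2\pi\ell\,\partial_ru(x,x;r)\big|_{r=\ell}.
\label{trace}
\end{equation}
To take the limit $L\to0$, note that $P-\Delta_y$ has the same coefficients $b_n$ as $P$. By (H4),
\begin{equation}
u(x,x;r)=\frac1{(4\pi)^3}\Big(\frac{16}{r^4}+\frac{4b_1}{r^2}-b_2\ln r^2\Big)+c(x)+O(r^2\ln r),
\end{equation}
and this expansion may be differentiated in $r$. It follows that
\begin{equation}
Q=\frac1{16\pi^2}\Big(\frac2{L^4}+\frac{b_1}{L^2}+b_2\Big)+O(L^2\ln L).
\label{Qexp}
\end{equation}
The three terms displayed are those found in Ref.~\cite{ssp}.

\medskip\noindent\textbf{Result 1.} \emph{Every globally hyperbolic spacetime has admissible states. For each of them, $W_L$ is smooth except at pairs of points joined by a timelike geodesic of length $2L$. The tensor (\ref{T}) is smooth and conserved. Its trace is given exactly by Eq.~(\ref{trace}), and Eq.~(\ref{Qexp}) holds locally uniformly as $L\to0$.}

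\section{Corrections to the Einstein equations}\label{sec:ivp}

We now regard both $g$ and $u$ as unknowns in the equation
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa\,T_{\mu\nu}.
\label{SCE}
\end{equation}

\subsection{Conventional result}

With the renormalized source, Eq.~(\ref{SCE}) contains fourth derivatives of the metric and non-local terms of the same order~\cite{horo}. Its initial data are also defined in a circular way. Whether the data of a state are Hadamard depends on all the time derivatives of the metric, and those derivatives depend on the state. For a treatment of cosmological spacetimes see Ref.~\cite{mps}, and for the linearized problem see Ref.~\cite{gal}.

\subsection{Results with the modified weightage factor}

Let $\Sigma$ be a compact three-manifold without boundary. The Cauchy data of $u$ form the $2\times2$ matrix of equal time correlators of the field and its normal derivative. We call a real matrix $C(x,x';y)$ on $\Sigma\times\Sigma\times\mathbb R^2$ a \emph{regular kernel} if it is smooth, radial in $y$, rapidly decreasing with all its derivatives, and obeys $C(x,x';y)=C(x',x;y)^T$. Away from $y=0$, the data of any admissible state have these properties.

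As initial data we take a smooth metric $\gamma_{ij}$, a smooth extrinsic curvature ${\cal K}_{ij}$, and the restriction of a regular kernel $C$ to $|y|\ge\ell/2$. The normal components of Eq.~(\ref{SCE}), with the source (\ref{T}), involve only these data. They are the constraints, and we assume that they hold. We also assume that, on $\Sigma$,
\begin{equation}
F\equiv1-\kappa\xi w>0,\qquad F_*\equiv1-\kappa\xi(1-6\xi)w\ne0 .
\label{nondeg}
\end{equation}
These are the conditions familiar from classical non-minimal coupling. They are automatic when $\xi=0$.

\subsubsection{The delay}

Choose a smooth radial function $\sigma(y)$ that vanishes for $|y|\le\ell/2$ and equals $1$ for $|y|\ge2\ell/3$. For any metric with Cauchy surface $\Sigma$, let $\tilde u$ be the smooth bisolution with data $\sigma C$. Let $u$ be any admissible state whose data agree with $C$ for $|y|\ge\ell/2$.

The data of $u-\tilde u$ are supported in $|y|\le2\ell/3$. Along a causal curve of $M\times\mathbb R^2$, the displacement in $y$ is at most the proper time elapsed in $M$. Suppose that $x$ and $x'$ are each at Lorentzian distance less than $\ell/6$ from $\Sigma$. Then $(u-\tilde u)(x,x';y)$ is supported in $|y|<\ell$, and so
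\begin{equation}
W_L(x,x')=\int_{|y|>\ell}d^2y\;\tilde u(x,x';y).
\label{delay}
\end{equation}
Near $\Sigma$ the source can therefore be computed from smooth data alone. We may find the metric first and complete the state afterwards.

\subsubsection{Reduction to a classical system}

Let $\tilde u_k$ be the Fourier transform of $\tilde u$ in $y$. It depends only on the modulus $k$, and it solves the field equation with squared mass $m^2+k^2$ in each argument. Equation~(\ref{delay}) becomes
\begin{equation}
W_L=\tilde u_0-\ell\int_0^\infty dk\,J_1(\ell k)\,\tilde u_k\equiv\int d\nu(k)\,\tilde u_k .
\end{equation}

Let $e_a$ be an orthonormal basis of $\mathbb R^2$-valued Laplace eigenfunctions on $\Sigma$, ordered by eigenvalue. Expand the data of $\tilde u_k$ as $\sum c_{ab}(k)\,e_a\otimes e_b$. The matrix $c_{ab}(k)$ is real, symmetric and rapidly decreasing in $a$, $b$ and $k$. Put $\rho_a(k)=\sum_b|c_{ab}(k)|$. Define a real Hilbert space ${\cal H}$, and a symmetric form on it, by
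\begin{equation}
\|\Phi\|^2=\sum_a\int d|\nu|\,\rho_a\,\Phi_{ak}^2,\qquad
\langle\Phi,\Psi\rangle=\sum_{a,b}\int d\nu\,c_{ab}\,\Phi_{ak}\Psi_{bk}.
\end{equation}
The form may be indefinite, but the Cauchy--Schwarz inequality gives $|\langle\Phi,\Psi\rangle|\le\|\Phi\|\,\|\Psi\|$.

Let $\Phi_{ak}(x)$ be the solution of squared mass $m^2+k^2$ with Cauchy data $e_a$. The Sobolev norms of $e_a$ grow polynomially in $a$. Hence $k^j\Phi$ has smooth ${\cal H}$-valued data for every $j$, and
\begin{equation}
W_L(x,x')=\langle\Phi(x),\Phi(x')\rangle,\qquad Q=-\langle k\Phi,k\Phi\rangle .
\end{equation}
Set $X=g^{\mu\nu}\langle\partial_\mu\Phi,\partial_\nu\Phi\rangle$ and $Y=\langle\Phi,(m^2+k^2)\Phi\rangle$. Equation~(\ref{SCE}) is now the Einstein equation of the classical action
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\,\Big\{\frac{FR-2\Lambda}{2\kappa}-\frac{X+Y}2\Big\},\qquad
F=1-\kappa\xi\langle\Phi,\Phi\rangle .
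\end{equation}
Its trace reads
\begin{equation}
FR=3\Box F+4\Lambda+\kappa(X+2Y).
\label{tr}
\end{equation}
The field equation gives $\Box w=2(X+Y+\xi Rw)$. Substituting this in Eq.~(\ref{tr}), we obtain
\begin{equation}
R={\cal R}\equiv\frac{4\Lambda+\kappa(1-6\xi)X+\kappa(2-6\xi)Y}{F_*}.
\end{equation}
In terms of the Einstein frame metric $\bar g=Fg$, the system is therefore
\begin{align}
\bar R_{\mu\nu}&=\frac{3\,\partial_\mu F\,\partial_\nu F}{2F^2}
+\frac\kappa F\langle\partial_\mu\Phi,\partial_\nu\Phi\rangle
+\frac{2\Lambda+\kappa Y}{2F^2}\,\bar g_{\mu\nu},\label{E1}\\
\Box\Phi&\equiv F\,\bar\Box\Phi-\bar g^{\mu\nu}\partial_\mu F\,\partial_\nu\Phi
=(m^2+k^2+\xi{\cal R})\,\Phi .\label{E2}
\end{align}

Conversely, Eq.~(\ref{E2}) by itself makes the right side of Eq.~(\ref{tr}) equal to $F{\cal R}$. This has two consequences. First, Eqs.~(\ref{E1}) and (\ref{E2}) together imply $R={\cal R}$, so they are equivalent to the original system.

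Second, Eq.~(\ref{E2}) makes ${\cal S}$ stationary under variations of $\Phi$ at fixed $\bar g$. The explicit variation contributes $\xi({\cal R}-R)\langle\Phi,\delta\Phi\rangle$, and the induced change $\delta g=-g\,\delta F/F$ contributes the opposite amount. By diffeomorphism invariance, the Einstein frame stress tensor is conserved whenever Eq.~(\ref{E2}) holds.

\subsubsection{Solution of the classical system}

Impose the wave gauge on $\bar g$, relative to a fixed product metric with connection $D$. The equations take the form
\begin{equation}
\bar g^{\alpha\beta}D_\alpha D_\beta\,\bar g=N,\qquad
\bar g^{\alpha\beta}D_\alpha D_\beta\Phi-F^{-1}k^2\Phi=N^\alpha D_\alpha\Phi+N'\Phi .
\label{red}
\end{equation}
Here $N$, $N^\alpha$ and $N'$ are smooth functions of position, of $\bar g$ and $D\bar g$, and of the brackets formed from $\Phi$, $D\Phi$ and $k\Phi$. The standard existence proof for quasilinear wave equations~\cite{cb} applies if each factor of $k$ is counted as one spatial derivative, as we now check.

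Let $E_s$ be the energy norm that controls $k^jD^n(\bar g,\Phi)$ in $L^2(\Sigma)$ for $j+n\le s+1$. At most one time derivative is included, and $j=0$ for $\bar g$. Since $F>0$, the term $F^{-1}k^2\Phi_{ak}^2$ is a positive part of the energy density. The basic energy inequality therefore holds for each component, with constants independent of $a$ and $k$. We sum it with the positive weight of ${\cal H}$. The indefinite form enters only through the coefficients.

Multiplication by $k$ commutes with the equation for $\Phi$. The commutator of $D^n$ with the left side, including $F^{-1}k^2$, places at least one derivative on a coefficient. For $s\ge3$, the Sobolev product inequalities bound these commutators and the right sides, and give
\begin{equation}
\dot E_s\le c_s(E_s),\qquad \dot E_{s+1}\le c_s(E_s)\,(1+E_{s+1}).
\end{equation}
The functions $c_s$ are locally bounded as long as $\bar g$, $F$ and $F_*$ stay near their initial values. The same inequalities at level $s-1$ give a Lipschitz bound for differences.

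The iteration with frozen coefficients is thus bounded in $E_3$ and contracts in $E_2$ on a short time interval about $\Sigma$. By the second inequality and Gronwall's lemma, all higher norms stay finite on that interval. So Eq.~(\ref{red}) has a unique smooth solution.

Because the source is conserved, the gauge vector obeys a homogeneous wave equation. Its data vanish by the constraints and the usual choice of initial lapse and shift derivatives~\cite{cb}. We conclude that Eqs.~(\ref{E1}) and (\ref{E2}) have a smooth solution near $\Sigma$. It is unique up to diffeomorphism on each side of $\Sigma$.

\subsubsection{Completion of the quantum state}

It remains to find an admissible state on this spacetime whose data equal $C$ for $|y|\ge\ell/2$. By Result~1 there is some admissible state $u^0$, with data $C^0$. Multiply $C-C^0$ by a smooth radial function that vanishes near $y=0$ and equals $1$ for $|y|\ge\ell/2$. The product $Z$ is a regular kernel. The data $C^0+Z$ have the required values and singularities, but they need not be positive.

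We restore positivity by a change confined to $|y|<\ell/2$. Let $Z_{ab}(k)$ be the coefficients of $Z$, and put
\begin{equation}
r_a(k)=\sum_b|Z_{ab}(k)|,\qquad n_a=\sup_k r_a(k)^{1/2},\qquad
\beta(k)=\sup_a\ \sup_{|k'-k|\le1}r_a(k')^{1/2},
\end{equation}
where $k$ and $k'$ now range over $\mathbb R^2$. Both $n_a$ and $\beta$ decrease rapidly. Choose a smooth radial $\psi(y)$, supported in $|y|<\ell/2$, with $\hat\psi\ge0$ and $\int_{|k|\le1}d^2k\,\hat\psi=1$. A multiple of a convolution square will do.

Define $b(y)$ by $\hat b=\hat\psi*\beta$. Then $b$ is the product of $\psi$ and a smooth radial function, so it is smooth and supported in $|y|<\ell/2$. By construction $n_a\hat b(k)\ge r_a(k)$. The matrix $Z_{ab}(k)+n_a\hat b(k)\delta_{ab}$ is diagonally dominant, and hence non-negative, for every $k$. Consequently
\begin{equation}
Z+b(y)\sum_an_a\,e_a\otimes e_a
\end{equation}
are the data of a smooth, real, symmetric and positive bisolution. Adding it to $u^0$ changes neither the commutator nor the wave front set. The sum $u$ is admissible and has the required data. By Eq.~(\ref{delay}), the pair $(g,u)$ solves Eq.~(\ref{SCE}) near $\Sigma$.

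\subsubsection{Uniqueness and continuation}

By Eq.~(\ref{delay}), any solution with an admissible state gives a solution of Eqs.~(\ref{E1}) and (\ref{E2}) near $\Sigma$. Its metric is therefore fixed there by the initial data.

Next, suppose that a solution is given for $t<t_1$. Assume that $g$ extends smoothly to $t=t_1$ as a Lorentzian metric for which this slice is spacelike. By (H2), the state has admissible data on that slice. They satisfy the constraints by continuity.

If they also satisfy Eq.~(\ref{nondeg}), solve the classical system from $t_1$ in both directions. Uniqueness towards the past shows that the new metric joins smoothly to $g$. Propagate $u$ into the extension. It remains admissible, and Eq.~(\ref{delay}) shows that Eq.~(\ref{SCE}) continues to hold.

\medskip\noindent\textbf{Result 2.} \emph{Let $L>0$, and let $m$, $\xi$ and $\Lambda$ be arbitrary. Let the data $(\gamma,{\cal K},C)$ satisfy the constraints and Eq.~(\ref{nondeg}). Then Eq.~(\ref{SCE}) has a solution with these data, consisting of a smooth globally hyperbolic spacetime and an admissible state. Any two such solutions are isometric near $\Sigma$. If their states have the same Cauchy data for all $y$, the states agree there too. A solution continues past any spacelike slice up to which its metric stays smooth and on which Eq.~(\ref{nondeg}) holds.}

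\section{Corrections to the stability of flat spacetime}\label{sec:flat}

We now perturb Minkowski spacetime, with a field of mass $m>0$ in its vacuum state. Consider a solution of the linearized equations for which $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\delta u$ are multiplied by $e^{ip\cdot d}$ under a translation of $M$ by $d$. Here $p=(\omega,{\bf p})$ with ${\bf p}$ real, and $\delta u$ is tempered in the spatial variables. We call the solution a \emph{growing mode} if ${\rm Im}\,\omega>0$ and $h_{\mu\nu}$ is not pure gauge. For such momenta $z=p^2={\bf p}^2-\omega^2$ ranges over $\mathbb C\setminus(-\infty,0]$.

\subsection{Conventional result}

The renormalized equations have growing modes. Horowitz found them for massless fields~\cite{horo}. For a scalar field they are absent at scales much longer than $L_P$~\cite{amm}, but linear instability of the full equations has recently been established~\cite{gal}. The unwanted solutions are usually discarded, for example by reducing the order of the equations~\cite{ps}.

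We shall use the Euclidean heat trace of Barvinsky and Vilkovisky, in the form given by Codello and Zanusso~\cite{bv}:
\begin{equation}
{\rm Tr}\,e^{-sP}=\frac{e^{-m^2s}}{(4\pi s)^2}\int d^4x\sqrt g\,
\Big\{1+s\big(\tfrac16-\xi\big)R+s^2\big(R_{\mu\nu}f_1R^{\mu\nu}+Rf_2R\big)\Big\}+O(h^3).
\label{BV}
\end{equation}
The form factors are functions of $x=-s\Box$. With $f(x)=\int_0^1d\alpha\,e^{-\alpha(1-\alpha)x}$, they are
\begin{equation}
f_1=\frac1{6x}+\frac{f-1}{x^2},\qquad
f_2=\frac f{32}+\frac f{8x}-\frac7{48x}-\frac{f-1}{8x^2}
-\xi\Big(\frac f4+\frac{f-1}{2x}\Big)+\frac{\xi^2f}2 .
\end{equation}

\subsection{Results with the modified weightage factor}

Define
\begin{equation}
I_n(M^2)=\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^{n+1}}\,e^{-M^2s-L^2/s}
=\frac1{8\pi^2}\Big(\frac\zeta{2L^2}\Big)^nK_n(\zeta),\qquad\zeta=2LM ,
\end{equation}
and continue it to ${\rm Re}\,M>0$. In the vacuum $w=I_1(m^2)$ and $T_{\mu\nu}=\frac12I_2(m^2)\eta_{\mu\nu}$. Flat spacetime is a solution when $\Lambda=\frac12\kappa I_2(m^2)$, and we make this choice. We also assume that $L^2\ge G/2\pi$, which includes $L=L_P$. Then
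\begin{equation}
0<\kappa w\le\kappa w_0\le1,\qquad w_0\equiv\frac1{16\pi^2L^2}.
\label{small}
\end{equation}

\subsubsection{The linearized equation}

We first show that the Lorentzian response is the continuation of the Euclidean one. If $e^{ip\cdot x}$ is added to $P$, the first order change of the two-point function is
\begin{equation}
\delta u=\int_0^1d\alpha\;e^{ip\cdot(\alpha x+(1-\alpha)x')}\,\frac{\partial u_M}{\partial M^2},
\qquad M^2=m^2+\alpha(1-\alpha)z,
\label{born}
\end{equation}
where $u_M$ is the six-dimensional vacuum function of mass $M$. To verify this, use $\partial_\mu(\partial u_M/\partial M^2)=\frac12(x-x')_\mu u_M$. The wave operator in $x$ then turns the integrand into $-\partial_\alpha\{\alpha\,e^{ip\cdot(\alpha x+(1-\alpha)x')}u_M\}$, which integrates to $-e^{ip\cdot x}u_m$. The equation in $x'$ follows in the same way. No other solution has this behaviour under translations, because a spatially tempered homogeneous bisolution cannot grow exponentially.

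Equation~(\ref{born}) is also the Feynman parameter form of the Euclidean Born term. For a metric perturbation one applies the same constant coefficient differential operators to it in either signature. So the linearization of Eq.~(\ref{SCE}) is the same covariant function of $p$ in both signatures. We can read it from the quadratic part of $-(2\kappa)^{-1}\int\sqrt g\,(R-2\Lambda)+\Gamma_L$.

Let $\Pi_{\mu\nu}=\eta_{\mu\nu}-p_\mu p_\nu/z$. Up to a gauge transformation, $h$ is the sum of $h^{(0)}_{\mu\nu}=\frac13\Pi_{\mu\nu}\Pi^{\alpha\beta}h_{\alpha\beta}$ and a transverse traceless part $h^{(2)}$. The quadratic forms that we need are
\begin{equation}
\sqrt g\,R\to z\big(\tfrac12|h^{(0)}|^2-\tfrac14|h^{(2)}|^2\big),\qquad
R_{\mu\nu}R^{\mu\nu}\to z^2\big(|h^{(0)}|^2+\tfrac14|h^{(2)}|^2\big),\qquad
R^2\to3z^2|h^{(0)}|^2 .
\end{equation}
The volume terms cancel by the choice of $\Lambda$. Relative to the Einstein term, Eq.~(\ref{BV}) thus contributes $\frac16-\xi-xf_1$ for spin two and $\frac16-\xi+x(2f_1+6f_2)$ for spin zero, with $x=sz$. Writing $\epsilon=\xi-\frac14$, these two combinations are
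\begin{equation}
-\xi+\frac{1-f}x\qquad\text{and}\qquad
\frac18+2\epsilon-\frac54\,\frac{1-f}x-3\epsilon f+3\epsilon^2xf .
\end{equation}
They must be integrated against $\kappa\,(4\pi s)^{-2}e^{-m^2s-L^2/s}ds$. Define
\begin{equation}
A_n(z)=\int_0^1d\alpha\,I_n\big(m^2+\alpha(1-\alpha)z\big),\qquad
B(z)=\frac{I_2(m^2)-A_2(z)}z .
\end{equation}
The linearized equation is then
\begin{equation}
\tfrac12z\,\chi_2(z)\,h^{(2)}_{\mu\nu}-z\,\chi_0(z)\,h^{(0)}_{\mu\nu}=0,
\label{lin}
\end{equation}
where
\begin{equation}
\chi_2=1+\kappa(B-\xi w),\qquad
\chi_0=1+\kappa\Big\{\big(\tfrac18+2\epsilon\big)w-\tfrac54B-3\epsilon A_1+3\epsilon^2zA_0\Big\}.
\label{chi}
\end{equation}
A growing mode exists precisely when $\chi_2$ or $\chi_0$ vanishes somewhere in $\mathbb C\setminus(-\infty,0]$.

There are two checks on Eq.~(\ref{chi}). Since $B(0)=w/6$, we have $\chi_2(0)=\chi_0(0)=1+\kappa(\frac16-\xi)w$. This is the ratio $G/G_{\rm corr}$ obtained in Ref.~\cite{ssp}. As $z\to+\infty$, the functions $\chi_2$ and $\chi_0$ tend to the coefficients $F$ and $F_*$ of Sec.~\ref{sec:ivp}.

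\subsubsection{The case $\xi=1/4$}

When $\epsilon=0$ only the function $B$ appears, and we can bound it in the whole cut plane. It is analytic off $(-\infty,-4m^2]$ and continuous up to the cut. Since $|I_2|\le{\rm const}\,(1+|M|^{3/2})$, it is $O(|z|^{-1/4})$ at infinity. It therefore obeys a dispersion relation without subtractions.

Put $\mu=2mL$ and $\lambda=(\mu^2+L^2z)^{1/2}$, with ${\rm Re}\,\lambda>0$. In terms of $\beta=|1-2\alpha|$, the argument of the Bessel function is given by
\begin{equation}
\zeta^2=\lambda^2-\beta^2(\lambda^2-\mu^2).
\label{zeta}
\end{equation}
On the upper side of the cut $\lambda=it$ with $t>0$. There $\zeta$ is imaginary when $\beta<v\equiv t/(t^2+\mu^2)^{1/2}$. Set $\beta=v\cos\theta$, so that $\zeta=it\sin\theta$. We use ${\rm Im}\,K_2(ix)=\frac\pi2J_2(x)$ and Sonine's integral $\int_0^{\pi/2}d\theta\,\sin^3\theta\,J_2(t\sin\theta)=j_2(t)$, where $j_n$ is the spherical Bessel function. These give ${\rm Im}\,B=-\frac\pi4w_0v^3j_2(t)$, and hence
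\begin{equation}
B=\frac{w_0}2\int_0^\infty dt\,\frac{t\,\varphi(t)}{t^2+\lambda^2}
=\frac{w_0}2\int_0^\infty d\tau\,e^{-\lambda\tau}\,\tilde\varphi(\tau),
\qquad\varphi=v^3j_2 .
\end{equation}
Here $\tilde\varphi(\tau)=\int_0^\infty dt\,\varphi(t)\sin t\tau$, and the second equality is Parseval's.

Apply the Cauchy--Schwarz inequality with the weight $1+\tau^2$. As $\varphi(0)=0$, Plancherel's theorem gives
\begin{equation}
|B|\le\frac{w_0}2\int_0^\infty d\tau\,|\tilde\varphi|
\le\frac{\pi w_0}4\big(\|\varphi\|^2+\|\varphi'\|^2\big)^{1/2},
\end{equation}
with norms in $L^2(0,\infty)$. We have $\|j_n\|^2=\pi/(4n+2)$, and $j_1$ is orthogonal to $j_3$. The relations $j_2'=(2j_1-3j_3)/5$ and $j_2/t=(j_1+j_3)/5$ then give $\|j_2'\|^2=11\pi/210$ and $\|j_2/t\|^2=\pi/105$. Also $0\le v\le1$ and $0\le t(v^3)'=3v^3(1-v^2)<0.56$. Therefore
\begin{equation}
\|\varphi\|^2\le\frac\pi{10},\qquad
\|\varphi'\|\le\sqrt{\frac{11\pi}{210}}+0.56\sqrt{\frac\pi{105}}<0.51,\qquad
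|B(z)|<\frac35\,w_0 .
\end{equation}
Combining this with Eqs.~(\ref{small}) and (\ref{chi}), we find
\begin{equation}
{\rm Re}\,\chi_2\ge\frac3{20},\qquad{\rm Re}\,\chi_0\ge\frac14 .
\label{pos}
\end{equation}
These bounds hold for every mass and every $z$, including both sides of the cut. In particular there are no growing modes.

The bounds also control the response to a conserved source $\Theta_{\mu\nu}$. If $\kappa\Theta_{\mu\nu}$ is placed on the right of Eq.~(\ref{lin}), the linearized Einstein tensor is
\begin{equation}
\delta G_{\mu\nu}=\kappa\Big\{\frac{\Theta_{\mu\nu}}{\chi_2}
+\frac13\Big(\frac1{\chi_0}-\frac1{\chi_2}\Big)\Pi_{\mu\nu}\Theta^\alpha{}_\alpha\Big\}.
\end{equation}
The pole of $\Pi_{\mu\nu}$ cancels because $\chi_0(0)=\chi_2(0)$. The multiplier is analytic for ${\rm Im}\,\omega>0$ and is $O(1+|\omega|^2+{\bf p}^2)$ there. By the Paley--Wiener theorem the response is retarded, and it maps $H^2(\mathbb R^4)$ boundedly into $L^2(\mathbb R^4)$.

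\subsubsection{The case $\xi\ne1/4$}

We look for zeros of $\chi_0$ at
\begin{equation}
\lambda=2\pi iN+\ln(2\pi N)+c,
\end{equation}
where $N$ is a large integer and $c$ lies in a fixed compact subset of $\mathbb C$. Note that $\lambda e^{-\lambda}\to ie^{-c}$ as $N\to\infty$. By Eq.~(\ref{zeta}),
\begin{equation}
A_n=\frac1{\lambda^2-\mu^2}\int_\mu^\lambda d\zeta\,\frac{\zeta I_n}{\beta(\zeta)},\qquad
\beta(\zeta)=\Big(\frac{\lambda^2-\zeta^2}{\lambda^2-\mu^2}\Big)^{1/2}.
\end{equation}
The integrand is analytic in the right half plane, cut vertically upwards from $\lambda$, and it decays exponentially to the right. We deform the path so that it runs from $\mu$ to $+\infty$ along the real axis and returns to $\lambda$ horizontally.

On the first part, $\beta\to1$ and $|\beta|$ is bounded below. On the second part, write $\zeta=\lambda+\tau$. Then $\beta\sim i(2\tau/\lambda)^{1/2}$ and $K_n(\zeta)\sim(\pi/2\lambda)^{1/2}e^{-\lambda-\tau}$. Dominated convergence gives, uniformly in $c$,
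\begin{equation}
A_n=\frac{1+o(1)}{\lambda^2}\int_\mu^\infty d\zeta\,\zeta I_n
+\frac{i+o(1)}{16\pi}\Big(\frac\lambda{2L^2}\Big)^n\frac{e^{-\lambda}}\lambda .
\end{equation}
Thus $A_1\to0$ and $A_2$ stays bounded, so $B\to0$. Since $\int_\mu^\infty d\zeta\,\zeta I_0=2L^2w$, we also have $zA_0\to2w-e^{-c}/(16\pi L^2)$. Consequently
\begin{equation}
\chi_0\to F_*-\frac{3G\epsilon^2}{2L^2}\,e^{-c}.
\end{equation}

By Eq.~(\ref{small}), $F_*\ge1-\kappa w/24>0$. When $\epsilon\ne0$, the limiting function therefore has a simple zero at a real value of $c$. By Hurwitz's theorem, $\chi_0$ has a nearby zero for every large $N$. Taking ${\bf p}=0$ and $\omega=i\sqrt z$, we obtain growing modes with
\begin{equation}
L\,|{\rm Re}\,\omega_N|=2\pi N+o(1),\qquad
L\,{\rm Im}\,\omega_N=\ln\frac{3\pi G\,(\xi-\frac14)^2N}{L^2F_*}+o(1).
\label{modes}
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{Let $m>0$ and $L^2\ge G/2\pi$, and choose $\Lambda$ so that the Minkowski vacuum solves Eq.~(\ref{SCE}). This solution has no growing modes if and only if $\xi=1/4$. At that coupling the bounds (\ref{pos}) hold at all momenta. At every other coupling there is an infinite sequence of growing scalar modes, given by Eq.~(\ref{modes}).}

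\section{Discussion}\label{sec:disc}

The finiteness found in Ref.~\cite{ssp} holds without any expansion, and it persists when the metric is dynamical. The duality prescription turns semiclassical gravity into a second order system with a delay. The singular part of the state does not affect the metric near the initial surface, and this removes the circularity in the choice of Hadamard data.

Finiteness does not by itself give stability, which selects $\xi=1/4$. This value has a simple interpretation. The term $\lambda e^{-\lambda}$ that produces the modes (\ref{modes}) comes from $\alpha=1/2$, where two heavy quanta are created at threshold. The stress tensor creates two quanta of equal momentum $p/2$ with an amplitude proportional to $(\xi-\frac14)(p_\mu p_\nu-p^2\eta_{\mu\nu})$, which vanishes at $\xi=1/4$.

At this coupling, Eq.~(\ref{pos}) shows that the graviton propagator, corrected by the matter loop, has no pole on the physical sheet other than the massless one. Ghost-free propagators have previously been obtained by designing other duality invariant weights~\cite{abel}. Here the original weight is kept.

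The analysis has three limitations.

(i) The prescription remains a hypothesis. The state $u$ is positive, but $W_L$ need not be. Indeed, Campo showed that zero-point length propagators lack a positive spectral function~\cite{campo}. We make no claim about unitarity of the four-dimensional theory. The modes (\ref{modes}) also lie above the Planck scale, so they test the equations as they stand and may say little about a more complete theory.

(ii) Result 2 is local in time. A single step covers at most a time of order $L$. The step can be repeated while the geometry stays regular and non-degenerate, but we have not estimated the total lifetime of a solution.

(iii) Result 3 is a linear statement. Whether flat spacetime is non-linearly stable at $\xi=1/4$ is not settled here.

\end{document}
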